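\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\g}{{\mathfrak g}}
\newcommand{\fh}{{\mathfrak h}}
\newcommand{\fq}{{\mathfrak q}}
\newcommand{\fn}{{\mathfrak n}}
\newcommand{\bz}{\mathbf{z}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\eps}{\varepsilon}
\newcommand{\oline}{\overline}
\newcommand{\subeq}{\subseteq}
\renewcommand{\phi}{\varphi}
\renewcommand{\Re}{\operatorname{Re}}
\DeclareMathOperator{\ad}{ad}
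\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\U}{U}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\evol}{evol}
\DeclareMathOperator{\ev}{ev}
\DeclareMathOperator{\id}{id}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ex}[thm]{Example}
\numberwithin{equation}{section}

\begin{document}

\title{Integrability on reproducing kernel spaces\\ without a global group action}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $\g=\fh\oplus\fq$ be a locally convex symmetric Lie algebra acting on a manifold with a compatible smooth positive definite kernel, and suppose that the vector fields coming from $\fq$ have integral curves. Merigon, Neeb and \'Olafsson integrated the resulting representation of $\g^c=\fh\oplus i\fq$ when $\g$ is a Banach--Lie algebra and a group with Lie algebra $\fh$ acts on the manifold. We remove both assumptions. For every $1$-connected Lie group $G^c$ with Lie algebra $\g^c$ that is regular or locally exponential, the representation integrates to $G^c$ if and only if its restriction to $\fh$ is integrable. This is automatic when $[\fq,\fq]$ and the elements of $\fh$ with complete vector fields generate a dense subalgebra of $\fh$. The same holds for distribution kernels. We deduce that the L\"uscher--Mack Theorem is valid for every open involutive subsemigroup. The proofs rest on a new integrability criterion for locally convex Lie algebras and on a proof that every regular Lie group has the Trotter property.
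\end{abstract}

\section{Introduction}

Let $(\g,\tau)$ be a \emph{symmetric Lie algebra}, that is, a locally convex Lie algebra with a continuous involutive automorphism. Denote the eigenspaces of $\tau$ for $1$ and $-1$ by $\fh$ and $\fq$, and let $G^c$ be a $1$-connected Lie group whose Lie algebra is the \emph{dual} $\g^c=\fh\oplus i\fq$. Suppose that $\g$ acts by vector fields $\beta(x)$ on a locally convex manifold $M$, and that $K$ is a smooth positive definite kernel on $M$ with
\begin{equation}\label{eq:comp}
\cL^1_{\beta(x)}K=-\cL^2_{\beta(\tau x)}K\quad\text{for}\quad x\in\g ,
\end{equation}
where the superscript tells which variable is differentiated. The Lie derivatives then define operators $\cL_x$ in the reproducing kernel Hilbert space $\cH_K$, and $\g^c$ acts skew-symmetrically on a dense subspace. The \emph{integrability problem} asks when these operators generate a unitary representation of $G^c$. It arises in reflection positivity, where one passes from the euclidean motion group to the Poincar\'e group, and in the analytic continuation of representations of semigroups \cite{LM75,MN12} and of local representations \cite{Jo86}.

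Merigon, Neeb and \'Olafsson \cite[Thms.~5.12 and 7.9]{MNO15} proved integrability, for smooth kernels and for distribution kernels, under three assumptions:
\begin{itemize}
\item[(1)] $\g$ is a Banach--Lie algebra;
\item[(2)] $\beta|_\fh$ comes from a global action of a connected Lie group $H$ on $M$;
\item[(3)] the vector fields in $\beta(\fq)$ generate smooth local flows.
\end{itemize}
They obtained a L\"uscher--Mack Theorem for open involutive subsemigroups $S$ with $SH=S$. For finite dimensional $\g$, Oeh \cite{Oe18} dropped (2) and used Simon's Exponentiation Theorem \cite{Si72} to integrate the ideal $[\fq,\fq]\oplus i\fq$. For semigroups he reached the whole group $G^c$ provided that the representation remains non-degenerate on $\{s\in S: Bs\subeq S\}$ for some identity neighborhood $B\subeq H$. These are the strongest earlier results known to us.

Our main result, Theorem~\ref{thm:main}, gives a necessary and sufficient condition. In place of (1) we only ask that $G^c$ has the \emph{Trotter property} of Neeb and Salmasian \cite{NS13}: it has a smooth exponential function, and
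\begin{equation}\label{eq:trotter}
\lim_{n\to\infty}\big(\exp(tx/n)\exp(ty/n)\big)^n=\exp(t(x+y))
\end{equation}
holds for all $x,y$, locally uniformly in $t$. Locally exponential groups have this property \cite[\S3]{NS13}, and we show that all regular Lie groups have it too. In place of (3) we only ask for integral curves through a dense set of points. We then prove that the representation integrates to $G^c$ \emph{if and only if} the operators $\cL_x$, $x\in\fh$, are skew-adjoint and satisfy
\[ e^{\cL_x}\cL_{x'}e^{-\cL_x}=\cL_{e^{\ad x}x'}\quad\text{for}\quad x,x'\in\fh . \]
This is what we mean by integrability of the restriction to $\fh$. It always holds if $[\fq,\fq]$ and the elements of $\fh$ with complete vector fields generate a dense subalgebra of $\fh$. So (2) is one sufficient condition, and no condition is needed if $[\fq,\fq]$ is dense in $\fh$. The criterion also yields the L\"uscher--Mack Theorem for \emph{all} open involutive subsemigroups (Theorem~\ref{thm:LM}). This goes beyond \cite{Oe18} already in finite dimensions.

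Assumption (1) enters \cite{MNO15} in two ways. The operators $e^{t\ad y}$ are continued analytically in $t$, and the final step is Merigon's integrability criterion for Banach--Lie algebras \cite{Mer11}. We replace the first by a Cauchy--Riemann equation which holds even if $\ad y$ has no convergent exponential series. We replace the second by Theorem~\ref{thm:crit}, which applies to locally convex Lie algebras and has to be checked only on a set of topological generators. Earlier criteria beyond the Banach case require operator estimates \cite{TL99}, or assume that the time-dependent evolution equations are well posed \cite{JN19}. Here well-posedness is part of the conclusion.

Two questions remain open. We do not know whether the Trotter property can be weakened to the existence of an exponential function. We also know no Lie group with an exponential function that lacks it (cf.\ \cite[Problem~IV.12]{Ne06}). And for infinite dimensional groups our L\"uscher--Mack Theorem, like that of \cite{MNO15}, assumes a dense set of smooth vectors.

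The paper is arranged as follows. Section~\ref{sec:lifts} studies lifts of paths from a Lie group to the unitary group, and Section~\ref{sec:crit} proves the integrability criterion. Section~\ref{sec:curves} shows how to verify its hypothesis from solutions of linear ODEs. Section~\ref{sec:ker} contains the main theorem, examples showing that its conditions are needed, and the application to semigroups. Distribution kernels are treated in Section~\ref{sec:dist}, and the Trotter property in Appendix~\ref{app:trotter}.

Manifolds and Lie groups are modeled on Hausdorff locally convex spaces as in \cite{Ne06}, and manifolds need not be connected or second countable. Exponential functions are smooth by definition. Scalar products are linear in the first argument. A unitary representation $\pi$ is \emph{smooth} if its space $\cH^\infty$ of smooth vectors is dense, and $\partial\pi(z)$ denotes the skew-adjoint generator of $\pi(\exp tz)$.

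\tableofcontents

\section{Lifts of paths}\label{sec:lifts}

In Sections~\ref{sec:lifts}--\ref{sec:curves}, $G$ is a Lie group with an exponential function and $\g$ is its Lie algebra. The results will later be applied to $G^c$. The following notions are adapted from \cite{Po71,JN19}.

\begin{defn}
(a) A \emph{continuous unitary representation} $(\alpha,\cD)$ of $\g$ consists of a dense subspace $\cD$ of a Hilbert space $\cH$ and a homomorphism $\alpha\colon\g\to\End(\cD)$ with skew-symmetric values, such that
\[ \g^n\to\cH,\quad \bz=(z_1,\dots,z_n)\mapsto\alpha(\bz)v:=\alpha(z_1)\cdots\alpha(z_n)v \]
is continuous for all $v\in\cD$ and $n\ge0$. We put $L_z:=-\alpha(z)^*\supseteq\alpha(z)$.

(b) Let $\cD^*$ be the space of all $v\in\cH$ for which there are continuous $n$-linear maps $\omega_n^v\colon\g^n\to\cH$, $n\geq0$, with
\begin{equation}\label{eq:adj}
\la\omega^v_n(\bz),w\ra=(-1)^n\la v,\alpha(z_n)\cdots\alpha(z_1)w\ra\quad\text{for}\quad w\in\cD .
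\end{equation}
Then $\omega_n^v(\bz)=L_{z_1}\cdots L_{z_n}v$, and $z\mapsto L_z|_{\cD^*}$ is a representation of $\g$ on $\cD^*$ extending $\alpha$. It need not be skew-symmetric.

(c) The seminorms $\|\omega_n^v(\bz)\|$ define the \emph{graph topology} on $\cD^*$. The closure $\oline\cD$ of $\cD$ in $\cD^*$ carries a continuous unitary representation, again denoted $\alpha$, with the same $L_z$ and the same $\cD^*$. We call $(\alpha,\cD)$ \emph{closed} if $\cD=\oline\cD$.
\end{defn}

\begin{rem}\label{rem:dom} Let $\Sigma\subeq\g$ be a spanning subset.

(a) If $L_z$ is skew-adjoint for all $z\in\Sigma$, then $\g$ acts skew-symmetrically on $\cD^*$. Since $(\cD^*)^*\subeq\cD^*$, this representation is closed.

(b) Let $g\in G$ and $U\in\U(\cH)$ satisfy $\Ad(g)\Sigma=\Sigma$ and $UL_zU^{-1}=L_{\Ad(g)z}$ for $z\in\Sigma$. Then $U\cD^*=\cD^*$, and this relation holds on $\cD^*$ for all $z\in\g$. Indeed, the maps $U\omega_n^v(\Ad(g)^{-1}\bz)$ satisfy \eqref{eq:adj} for $Uv$ on $\Sigma^n$, hence on $\g^n$, and the same argument applies to $U^{-1}$.

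(c) Let $(v_i)$ be a net in $\cD$ such that $\alpha(\bz)v_i$ converges for every $\bz$, with a limit that is continuous in $\bz$. Passing to the limit in \eqref{eq:adj} shows that $v:=\lim v_i\in\oline\cD$ and $\alpha(\bz)v=\lim\alpha(\bz)v_i$.
\end{rem}

\begin{defn}
Let $\Gamma$ be the group of all pairs $(g,U)\in G\times\U(\cH)$ with $U\cD=\cD$ and
\begin{equation}\label{eq:cov}
\alpha(\bz)Uv=U\alpha(\Ad(g)^{-1}\bz)v\quad\text{for all}\quad\bz
\end{equation}
and all $v\in\cD$. An element $x\in\g$ is \emph{integrable} (for $\cD$) if $\alpha(x)$ extends to the generator of a unitary one-parameter group $U_x$ with $(\exp tx,U_x(t))\in\Gamma$ for all $t$.
\end{defn}

Taking adjoints gives $UL_zU^{-1}=L_{\Ad(g)z}$ for $(g,U)\in\Gamma$. If $x$ is integrable, then the invariant subspace $\cD$ is a core for the generator of $U_x$ \cite[\S VIII.4]{RS80}. Hence $L_x$ is skew-adjoint and $U_x(t)=e^{tL_x}$.

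\begin{lem}\label{lem:closed}
Let $(\alpha,\cD)$ be closed.
\begin{itemize}
\item[\rm(i)] $\Gamma$ is closed in $G\times\U(\cH)$, where $\U(\cH)$ has the strong topology.
\item[\rm(ii)] Let $(g,U)\in G\times\U(\cH)$. If $Uv\in\cD$ and \eqref{eq:cov} hold for all $v$ in a graph dense subspace of $\cD$, then they hold for all $v\in\cD$.
\end{itemize}
\end{lem}

\begin{proof}
If $(g_i,U_i)\to(g,U)$ with $(g_i,U_i)\in\Gamma$ and $v\in\cD$, then $\alpha(\bz)U_iv\to U\alpha(\Ad(g)^{-1}\bz)v$. Apply Remark~\ref{rem:dom}(c), and repeat the argument for the inverses. For (ii), apply the same remark to $Uv_i$, where $v_i\to v$ in the graph topology.
\end{proof}

By (ii), an element that is integrable for some domain is integrable for its closure.

\begin{defn}
A \emph{path} is a smooth map $g\colon[0,1]\to G$, and $\delta g:=g^{-1}\dot g$. A \emph{lift} of $g$ is a strongly continuous map $U\colon[0,1]\to\U(\cH)$ with $(g(t),U(t))\in\Gamma$ and
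\[ \frac{d}{dt}U(t)v=U(t)\alpha(\delta g(t))v\quad\text{for}\quad v\in\cD . \]
We write $\cP$ for the set of paths with $g(0)=\1$ that have a lift $U_g$ with $U_g(0)=\1$.
\end{defn}

\begin{lem}\label{lem:lift}
\begin{itemize}
\item[\rm(i)] Pointwise products and inverses of lifts are lifts of the corresponding products and inverses. In particular, $\cP$ is a group.
\item[\rm(ii)] For $g\in\cP$ the lift $U_g$ is unique, and for $v\in\cD$,
\begin{equation}\label{eq:est}
\|U_g(t)v-v\|\le\int_0^1\|\alpha(\delta g(r))v\|\,dr .
\end{equation}
\item[\rm(iii)] $x\in\g$ is integrable if and only if the path $t\mapsto\exp tx$ lies in $\cP$.
\item[\rm(iv)] Let $\cD$ be closed, $(g_i)$ a net in $\cP$, and $g$ a path with $g_i\to g$ and $\delta g_i\to\delta g$ uniformly. Then $g\in\cP$.
\end{itemize}
\end{lem}

\begin{proof}
(i) Lifts are strongly continuous and preserve $\cD$, so the rules for differentiating products and inverses apply on $\cD$. The assertion follows from \eqref{eq:cov} and the formulas
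\[ \delta(g_1g_2)=\delta g_2+\Ad(g_2)^{-1}\delta g_1,\qquad\delta(g^{-1})=-\Ad(g)\delta g . \]

(ii) Integration gives \eqref{eq:est}. Lifts of constant paths are constant, so uniqueness follows from (i).

(iii) If $x$ is integrable, then $U_x$ is a lift. Conversely, let $U$ be the lift with $U(0)=\1$. Uniqueness on $[0,1-s]$ gives $U(s)^{-1}U(s+t)=U(t)$. Hence $U$ extends to a one-parameter group with the required properties.

(iv) Both
\[ \delta(g_i^{-1}g_j)=\delta g_j-\Ad(g_j^{-1}g_i)\delta g_i\quad\text{and}\quad\delta(g_ig_j^{-1})=\Ad(g_j)(\delta g_i-\delta g_j) \]
tend to $0$ uniformly. By (i) and \eqref{eq:est}, the nets $U_{g_i}(t)$ and $U_{g_i}(t)^{-1}$ are strongly Cauchy, uniformly in $t$. So $U(t):=\lim U_{g_i}(t)$ is unitary and strongly continuous, and $(g(t),U(t))\in\Gamma$ by Lemma~\ref{lem:closed}(i). Finally, we pass to the limit in $U_{g_i}(t)v=v+\int_0^tU_{g_i}(r)\alpha(\delta g_i(r))v\,dr$.
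\end{proof}

\begin{lem}\label{lem:var}
Let $F\colon[0,1]^2\to G$ be smooth, with $F(\cdot,s)\in\cP$ for all $s$. Then $s\mapsto U_{F(\cdot,s)}(1)$ is a lift of $F(1,\cdot)$.
\end{lem}

\begin{proof}
Fix $s_0$ and put $R(t,s):=F(t,s_0)^{-1}F(t,s)$ and $V_s:=U_{R(\cdot,s)}$. Then $U_{F(\cdot,s)}=U_{F(\cdot,s_0)}V_s$. The smooth function $\theta:=R^{-1}\partial_tR$ vanishes for $s=s_0$, so \eqref{eq:est} shows that $V_s(t)\to\1$ strongly as $s\to s_0$. The curve $\eta(t):=\partial_sR(t,s_0)\in\g$ satisfies $\eta'(t)=\partial_s\theta(t,s_0)$, $\eta(0)=0$ and $\eta(1)=\delta(F(1,\cdot))(s_0)$. For $v\in\cD$ we obtain
\[ \frac{V_s(1)v-v}{s-s_0}=\int_0^1V_s(t)\,\alpha\Big(\frac{\theta(t,s)}{s-s_0}\Big)v\,dt\longrightarrow\int_0^1\alpha(\eta'(t))v\,dt=\alpha(\eta(1))v .\qedhere \]
\end{proof}

\begin{cor}\label{cor:W}
Let $g$ be a path and $\xi:=\Ad(g)\delta g$. Let $y\in\g$ be such that $y(t):=\Ad(g(t))y$ is integrable for all $t$. Then $W(t):=e^{L_{y(t)}}$ is a lift of $p:=g\exp(y)g^{-1}$, and
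\begin{equation}\label{eq:W}
\frac{d}{dt}W(t)v=\alpha(\xi(t))W(t)v-W(t)\alpha(\xi(t))v\quad\text{for}\quad v\in\cD .
\end{equation}
\end{cor}

\begin{proof}
Apply Lemma~\ref{lem:var} to $F(r,t)=\exp(ry(t))$ and use $\delta p=\Ad(p)^{-1}\xi-\xi$.
\end{proof}

\section{An integrability criterion}\label{sec:crit}

We first pass from generators to the whole Lie algebra. This is the only place where \eqref{eq:trotter} is used.

\begin{prop}\label{prop:subalg}
If $G$ has the Trotter property and $(\alpha,\cD)$ is closed, then the integrable elements form a closed Lie subalgebra $\fn$ of $\g$.
\end{prop}

\begin{proof}
Clearly $\R\fn\subeq\fn$, and $\fn$ is closed by Lemma~\ref{lem:lift}(iii) and (iv). Let $x,y\in\fn$, $z:=x+y$ and $c(t):=\exp(tx)\exp(ty)$. The paths $g_n(t):=c(t/n)^n$ lie in $\cP$ and converge uniformly to $\exp tz$. Moreover,
\[ \delta g_n(t)=\frac1n\sum_{k=0}^{n-1}\Ad\big(c(t/n)^k\big)^{-1}\delta c(t/n). \]
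As $n\to\infty$, we have $\exp(-ktz/n)\,c(t/n)^k\to\1$ uniformly in $t\in[0,1]$ and $0\le k\le n$. For large $k$ this follows from $c(t/n)^k=g_k(kt/n)$, and for the finitely many other $k$ it follows from continuity. Since $\delta c(0)=z$ and $\Ad(\exp rz)z=z$, the terms of the sum tend uniformly to $z$. By local convexity, so does $\delta g_n$. Lemma~\ref{lem:lift} now gives $z\in\fn$.

Thus $\fn$ is a closed subspace. Conjugation in $\Gamma$ shows that $\Ad(\exp tx)y\in\fn$ for $x,y\in\fn$, and differentiation gives $[x,y]\in\fn$.
\end{proof}

Next we solve the time-dependent evolution equation. We work in a space of $L^2$-curves, as in Howland's method \cite{Ho74}, and we get weak solutions from the duality argument of Lions \cite{Li61}. The main point is that the projection onto the space of weak solutions commutes with a large group of symmetries, which forces these solutions to have constant norm.

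\begin{prop}\label{prop:allpaths}
Suppose that $\cD=\cD^*$ and that every element of $\g$ is integrable. Then $\cP$ contains every path $g$ with $g(0)=\1$.
\end{prop}

\begin{proof}
Put $\eta:=\delta g$, $\xi:=\Ad(g)\eta$ and $\cK:=L^2([0,1],\cH)$. Let $\cT$ be the span of the curves $f(t)V(t)v$, where $f$ is a smooth function, $v\in\cD$, and $V$ is a lift of some path. This is a dense subspace of $\cK$. Every $\phi\in\cT$ is a $C^1$-curve in $\cH$ with values in $\cD$, and $(t,z)\mapsto\alpha(z)\phi(t)$ is continuous by \eqref{eq:cov}. We define
\[ T\phi:=\dot\phi-\alpha(\xi)\phi,\qquad\cT_0:=\{\phi\in\cT:\phi(0)=\phi(1)=0\},\qquad\cS:=(T\cT_0)^\bot . \]
Let $P$ be the orthogonal projection of $\cK$ onto $\cS$.

{\bf Step 1.} For $y\in\g$, let $W_y\in\U(\cK)$ be multiplication by $e^{L_{\Ad(g(t))y}}$. By Corollary~\ref{cor:W} and Lemma~\ref{lem:lift}(i), the operators $W_y$ and $W_y^{-1}=W_{-y}$ preserve $\cT$ and $\cT_0$, and \eqref{eq:W} gives $TW_y=W_yT$ on $\cT$. Hence $W_y$ commutes with $P$. It also commutes with the operator $\chi_r$ of multiplication by the indicator function of $[r,1]$.

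Let $\Lambda_y$ be the skew-adjoint generator of $s\mapsto W_{sy}$. Let $\cK^1$ be the space of all $u$ in the common domain of the $\Lambda_y$ for which $y\mapsto\Lambda_yu$ is continuous. It is invariant under $P$ and $\chi_r$. It contains $\cT$, because
\[ (\Lambda_y\phi)(t)=\alpha(\Ad(g(t))y)\phi(t)\quad\text{for}\quad\phi\in\cT . \]
The operator
\[ X\colon\cK^1\to\cK,\qquad Xu:=\Lambda_{\eta(0)}u+\int_0^1\chi_r\Lambda_{\eta'(r)}u\,dr \]
is skew-symmetric and commutes with all $\chi_r$. Since $\eta(t)=\eta(0)+\int_0^t\eta'$, we have $X\phi=\alpha(\xi)\phi$ for $\phi\in\cT$.

{\bf Step 2.} Let $u\in P\cT\subeq\cS\cap\cK^1$. For $\phi\in\cT_0$ we have $\la u,\dot\phi\ra=\la u,X\phi\ra=-\la Xu,\phi\ra$. So $u$ has the weak derivative $Xu\in\cK$. It is therefore absolutely continuous, and
\[ \|u(1)\|^2-\|u(r)\|^2=2\Re\la X\chi_ru,\chi_ru\ra=0 . \]
Thus $\|u(t)\|=\|u\|_\cK$ for all $t$. Since $P\cT$ is dense in $\cS$, every element of $\cS$ is a continuous curve, and the evaluations $\ev_t\colon\cS\to\cH$ are isometric.

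{\bf Step 3.} We show that $\ev_{t_0}$ is surjective. Fix $v\in\cH$. Let $J$ be one of the intervals $[0,t_0]$ and $[t_0,1]$ that has positive length, and consider those $\phi\in\cT$ which vanish at the endpoint of $J$ different from $t_0$. From $\frac{d}{dt}\|\phi\|^2=2\Re\la T\phi,\phi\ra$ we get $\max_J\|\phi\|\le2\|T\phi\|_{L^2(J)}$. By the Riesz Representation Theorem, there is a $u_J\in L^2(J,\cH)$ with
\begin{equation}\label{eq:lions}
\int_J\la T\phi,u_J\ra\,dt=\pm\la\phi(t_0),v\ra
\end{equation}
for all these $\phi$, where the sign is $+$ for $[0,t_0]$ and $-$ for $[t_0,1]$. The $u_J$ combine to an element $u\in\cK$. Adding the equations \eqref{eq:lions} for $\phi\in\cT_0$ shows that $u\in\cS$, so $u$ is continuous. Now take $\phi=fw$ in \eqref{eq:lions}, where $w\in\cD$, $f(t_0)=1$, and $f$ is monotone on $J$. Letting the support of $f$ shrink to $t_0$ yields $u(t_0)=v$.

{\bf Step 4.} The operators $U(t):=\ev_t\ev_0^{-1}$ are unitary and strongly continuous in $t$. From $W_{sy}\cS=\cS$ we obtain $U(t)e^{sL_y}=e^{sL_{\Ad(g(t))y}}U(t)$. Hence $(g(t),U(t))\in\Gamma$ by Remark~\ref{rem:dom}(b). Let $v,w\in\cD$. Orthogonality of $U(\cdot)v$ to the curves $T(fw)$ with $fw\in\cT_0$ says that $\la U(t)v,w\ra$ has the weak derivative
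\[ -\la U(t)v,\alpha(\xi(t))w\ra=\la U(t)\alpha(\eta(t))v,w\ra . \]
So $U(t)v=v+\int_0^tU(r)\alpha(\eta(r))v\,dr$. The integrand is continuous, and therefore $U$ is a lift of $g$.
\end{proof}

\begin{thm}\label{thm:crit}
Let $G$ be a $1$-connected Lie group with an exponential function, and let $(\alpha,\cD)$ be a continuous unitary representation of $\g$. Assume one of the following.
\begin{itemize}
\item[\rm(a)] Every element of $\g$ is integrable.
\item[\rm(b)] $G$ has the Trotter property, and the integrable elements generate a dense subalgebra of $\g$.
\end{itemize}
Then there is a smooth unitary representation $\pi$ of $G$ with $\cH^\infty=\cD^*$ and $\partial\pi(z)=L_z$ for all $z\in\g$. It is the only smooth unitary representation with $\partial\pi(z)=L_z$ for all $z$ in a spanning subset of $\g$.
\end{thm}

\begin{proof}
After passing to $\oline\cD$, Proposition~\ref{prop:subalg} reduces (b) to (a). So all $L_z$ are skew-adjoint. By Remark~\ref{rem:dom}(a) and (b) we may assume that $\cD=\cD^*$. Then Proposition~\ref{prop:allpaths} applies.

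Let $\psi\colon V\to\g$ be a chart with $\psi(\1)=0$ and convex image. For $a\in V$, put $\pi(a):=U_g(1)$, where $g$ is a path in $V$ from $\1$ to $a$. Lemma~\ref{lem:var}, applied to the linear homotopy between two such paths, shows that this does not depend on $g$. By Lemma~\ref{lem:lift}(i), $\pi(ab)=\pi(a)\pi(b)$ for $a,b$ near $\1$. As $G$ is $1$-connected, this local homomorphism extends to a homomorphism $\pi\colon G\to\U(\cH)$, whose graph lies in $\Gamma$. The estimate \eqref{eq:est} for the paths $\psi^{-1}(t\psi(a))$ shows that $\pi$ is continuous.

For $v\in\cD$, the maps $f_n(a,\bz):=\pi(a)\alpha(\bz)v$ on $G\times\g^n$ are continuous and multilinear in $\bz$. Since $\pi(g(t))=U_g(t)$ for paths in $V$ starting at $\1$, the derivative of $f_n$ along the left invariant vector field of $z$ is $f_{n+1}(a,z,\bz)$. By induction on the order of differentiability, all $f_n$ are smooth. Hence $\cD\subeq\cH^\infty$ and $\partial\pi(z)\supseteq\alpha(z)$, so that $\partial\pi(z)=L_z$.

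Let $\pi'$ be a smooth unitary representation with $\partial\pi'(z)=L_z$ on a spanning subset, and let $v$ be a smooth vector for $\pi'$. The maps $\partial\pi'(z_1)\cdots\partial\pi'(z_n)v$ are continuous, multilinear and satisfy \eqref{eq:adj}. So $v\in\cD^*$ and $\partial\pi'(z)v=L_zv$ for all $z$. For $\pi'=\pi$ this proves $\cH^\infty=\cD^*$. In general it shows that $\la\pi'(g(t))v,\pi(g(t))w\ra$ has derivative zero for every path $g$ and every $w\in\cD^*$. Hence $\pi'=\pi$.
\end{proof}

\section{Solution curves and integrable elements}\label{sec:curves}

In this section we derive integrability of an element $x$ from the existence of enough solution curves. As in \cite{MNO15}, selfadjointness comes from the following result of Fr\"ohlich \cite[Cor.~1.2]{Fro80}. See \cite[\S4]{MNO15} for this formulation, which does not require separability.

\begin{thm}[Fr\"ohlich]\label{thm:fro}
Let $A$ be a symmetric operator with dense domain $\cD_0$. Suppose that every $v_0\in\cD_0$ is the limit at $0$ of a differentiable curve $v\colon(0,\eps)\to\cD_0$ with $v'=Av$. Then $A$ is essentially selfadjoint, and $v(s)=e^{s\oline A}v_0$.
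\end{thm}

We call a curve $v\colon J\to\cD$ on an open interval \emph{$\alpha$-smooth} if all the maps $J\times\g^n\to\cH$, $(s,\bz)\mapsto\alpha(\bz)v(s)$, are smooth. If in addition $v'(s)\in\cD$, then pairing with $\cD$ shows that $\partial_s\alpha(\bz)v(s)=\alpha(\bz)v'(s)$.

\begin{prop}\label{prop:curves}
Let $(\alpha,\cD)$ be closed and $x\in\g$. Then $x$ is integrable if the points on the curves of one of the following families span a graph dense subspace $\cD_0$ of $\cD$:
\begin{itemize}
\item[\rm(a)] the $\alpha$-smooth curves $v\colon J\to\cD$ with $v'=-i\alpha(x)v$, on arbitrary open intervals $J$;
\item[\rm(b)] the $\alpha$-smooth curves $v\colon\R\to\cD$ with $v'=\alpha(x)v$.
\end{itemize}
\end{prop}

\begin{proof}
Write $\bz_t:=\Ad(\exp(-tx))\bz$. For $w\in\cD$, the product rule gives
\begin{equation}\label{eq:der}
\partial_t\alpha(\bz_t)w=\alpha(\bz_t)\alpha(x)w-\alpha(x)\alpha(\bz_t)w .
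\end{equation}

(a) By Theorem~\ref{thm:fro}, $-i\alpha(x)$ is essentially selfadjoint on $\cD_0$. So $L_x$ is skew-adjoint, and we put $U(t):=e^{tL_x}$. For a curve $v$ in the family, consider the $C^1$-maps
\[ F_\bz\colon J+i\R\to\cH,\qquad F_\bz(s+it):=U(t)\alpha(\bz_t)v(s). \]
By \eqref{eq:der},
\[ \partial_tF_\bz=U(t)\alpha(\bz_t)\alpha(x)v(s)=iU(t)\alpha(\bz_t)v'(s)=i\partial_sF_\bz , \]
so $F_\bz$ is holomorphic. Take finitely many tuples $\bz^1,\dots,\bz^k$, the empty tuple among them. On $J$, the holomorphic map $(F_{\bz^1},\dots,F_{\bz^k})$ takes values in the subspace
\[ \{(\alpha(\bz^1)w,\dots,\alpha(\bz^k)w):w\in\cD\}\subeq\cH^k . \]
By the Identity Theorem, all its values lie in the closure of this subspace. For fixed $s+it$ we thus find a net $(w_j)$ in $\cD$ with $\alpha(\bz)w_j\to F_\bz(s+it)$ for every $\bz$. Remark~\ref{rem:dom}(c) gives
\[ U(t)v(s)\in\cD\quad\text{and}\quad\alpha(\bz)U(t)v(s)=U(t)\alpha(\bz_t)v(s). \]
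Lemma~\ref{lem:closed}(ii) extends this from $\cD_0$ to $\cD$. It holds for all real $t$, so $x$ is integrable.

(b) The curves have constant norm. If $L_xw=\pm w$, then $\la v(t),w\ra=e^{\mp t}\la v(0),w\ra$ is bounded and hence zero. So $w=0$, and $L_x$ is skew-adjoint. By \eqref{eq:der}, the curve $t\mapsto\alpha(\bz_{-t})v(s+t)$ in $\cD$ solves $u'=L_xu$. It therefore equals $e^{tL_x}\alpha(\bz)v(s)$. This proves $e^{tL_x}\cD_0\subeq\cD$ and \eqref{eq:cov} on $\cD_0$, and we conclude as in (a).
\end{proof}

\section{Integrability for reproducing kernel spaces}\label{sec:ker}

From now on, $\g=\fh\oplus\fq$ is a symmetric Lie algebra, and $G^c$ is a $1$-connected Lie group with Lie algebra $\g^c$ that has the Trotter property. We extend $x^\sharp:=-\tau(x)$ antilinearly to $\g_\C$, so that $z^\sharp=-z$ for $z\in\g^c$.

For $x\in\fh$ we write $e^{t\ad x}:=\Ad(\exp tx)$. If $w'=[x,w]$, then $e^{-t\ad x}w(t)$ is constant, so solutions of this equation are unique. It follows that $e^{t\ad x}$ preserves $\fh$ and $i\fq$. It also follows that its restriction to $\fh$ is the same for every Lie group with an exponential function whose Lie algebra contains $\fh$.

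\subsection{Representations of the dual Lie algebra}

\begin{prop}\label{prop:dual}
Let $(\alpha,\cE)$ be a continuous unitary representation of $\g^c$, and let $\fn$ be the set of elements that are integrable for $\oline\cE$. Suppose that $\fn\cap i\fq$ spans a dense subspace of $i\fq$.
\begin{itemize}
\item[\rm(i)] A smooth unitary representation $\pi^c$ of $G^c$ with $\partial\pi^c(z)=L_z$ for $z\in\fh\cup i\fq$ exists if and only if the $L_x$, $x\in\fh$, are skew-adjoint and $e^{L_x}L_{x'}e^{-L_x}=L_{e^{\ad x}x'}$ for $x,x'\in\fh$. It is then unique.
\item[\rm(ii)] If $[\fq,\fq]$ and $\fn\cap\fh$ generate a dense subalgebra of $\fh$, then $\pi^c$ exists, and $\partial\pi^c(z)=L_z$ for all $z\in\g^c$.
\end{itemize}
\end{prop}

\begin{proof}
By Proposition~\ref{prop:subalg}, $\fn$ contains $i\fq$ and hence $[\fq,\fq]$. So (ii) follows from Theorem~\ref{thm:crit}. The condition in (i) is clearly necessary. Assume that it holds.

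{\bf Step 1.} Let $x\in\fh$ and $y\in i\fq$. The elements $y(t):=e^{t\ad x}y$ lie in $i\fq\subeq\fn$. By Corollary~\ref{cor:W}, applied to $\oline\cE$, the operators $W(t):=e^{L_{y(t)}}$ satisfy
\[ \frac{d}{dt}\la W(t)v,w\ra=-\la W(t)v,L_xw\ra-\la W(t)L_xv,w\ra\quad\text{for}\quad v,w\in\cE . \]
Since $L_x=-\alpha(x)^*$ is skew-adjoint, $\cE$ is a core for it. The integrated form of this identity therefore extends to all $v,w$ in the domain of $L_x$. For such vectors, $\la W(t)e^{tL_x}v,e^{tL_x}w\ra$ has derivative zero. Thus $e^{L_x}W(0)e^{-L_x}=W(1)$. Replacing $y$ by $sy$, $s\in\R$, we obtain
\[ e^{L_x}L_ye^{-L_x}=L_{e^{\ad x}y} . \]

{\bf Step 2.} Put $\Sigma:=\fh\cup i\fq$. All $L_z$, $z\in\Sigma$, are skew-adjoint, so $\cE^*$ carries a continuous unitary representation of $\g^c$ by Remark~\ref{rem:dom}(a). The relation $e^{tL_x}L_ze^{-tL_x}=L_{\Ad(\exp tx)z}$ holds for $x\in i\fq$ and $z\in\g^c$, because $i\fq\subeq\fn$. It holds for $x\in\fh$ and $z\in\Sigma$ by the assumption and Step~1. By Remark~\ref{rem:dom}(b), every element of $\Sigma$ is integrable for $\cE^*$. Theorem~\ref{thm:crit}, applied to $\cE^*$, now gives existence and uniqueness of $\pi^c$.
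\end{proof}

\subsection{Smooth actions and compatible kernels}

\begin{defn}\label{def:action}
A \emph{smooth action} of $\g$ on a manifold $M$ is a homomorphism $\beta\colon\g\to\cV(M)$ into the Lie algebra of smooth vector fields such that $(x,m)\mapsto\beta(x)(m)$ is smooth. A smooth positive definite kernel $K$ on $M$ is \emph{compatible} with $\beta$ if \eqref{eq:comp} holds. A vector field is \emph{complete} if every point lies on an integral curve defined on all of $\R$. We shall use the following condition, in which integral curves are defined on open intervals.
\begin{itemize}
\item[(Q)] The elements $y\in\fq$ for which the integral curves of $\beta(y)$ cover a dense subset of $M$ span a dense subspace of $\fq$.
\end{itemize}
\end{defn}

Condition (Q) holds for every action on a Banach manifold. It requires neither uniqueness of integral curves nor their continuous dependence on the initial point.

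Let $K$ be compatible with $\beta$. The functions $K_m:=K(\cdot,m)$ span a dense subspace $\cH_K^0$ of $\cH_K$, and $f(m)=\la f,K_m\ra$ for $f\in\cH_K$. The map $\kappa\colon M\to\cH_K$, $m\mapsto K_m$, is smooth \cite[Thm.~7.1]{Ne10}, so $\cH_K\subeq C^\infty(M,\C)$. We write $D_x$ for the Lie derivative along $\beta(x)$, on scalar or vector valued functions, and extend it complex linearly to $x\in\g_\C$. Let $\cL_z$ be the restriction of $D_z$ to $\{f\in\cH_K:D_zf\in\cH_K\}$. Finally, let $\cE$ be the span of all functions $D_{x_1}\cdots D_{x_k}K_m$ with $k\ge0$, $x_j\in\g$ and $m\in M$.

\begin{lem}\label{lem:ker}
\begin{itemize}
\item[\rm(i)] $\cE\subeq\cH_K$, and $\alpha(z):=D_z|_\cE$ is a continuous unitary representation of $\g^c$ with $L_z=\cL_z=-(\alpha(z)|_{\cH_K^0})^*$.
\item[\rm(ii)] If $M_0\subeq M$ is dense, then the $K_m$, $m\in M_0$, span a graph dense subspace of $\oline\cE$.
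\item[\rm(iii)] If $\gamma$ is an integral curve of $\beta(x)$, $x\in\g$, then $v(s):=K_{\gamma(s)}$ is $\alpha$-smooth and $v'=D_{x^\sharp}v$.
\end{itemize}
\end{lem}

\begin{proof}
Derivatives in the two variables of $K$ commute. Repeated use of \eqref{eq:comp} therefore gives
\begin{equation}\label{eq:swap}
D_{x_1}\cdots D_{x_k}K_m=\big(D_{x_k^\sharp}\cdots D_{x_1^\sharp}\kappa\big)(m)\quad\text{for}\quad x_j\in\g .
\end{equation}
The right hand side is a smooth map $\g^k\times M\to\cH_K$. This proves (iii), the inclusion $\cE\subeq\cH_K$, and the continuity of $\alpha$.

Differentiating $f(m)=\la f,\kappa(m)\ra$ and using \eqref{eq:swap}, we find
\[ (D_{z_1}\cdots D_{z_k}f)(m)=\la f,D_{z_k^\sharp}\cdots D_{z_1^\sharp}K_m\ra\quad\text{for}\quad f\in\cH_K,\ z_j\in\g_\C . \]
If $D_zf\in\cH_K$, we apply this to $f$ and to $D_zf$ and obtain $\la D_zf,e\ra=\la f,D_{z^\sharp}e\ra$ for $e\in\cE$. Conversely, if $f_1\in\cH_K$ satisfies $\la f_1,K_m\ra=\la f,D_{z^\sharp}K_m\ra$ for all $m$, then $f_1=D_zf$. This proves (i).

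For (ii), let $\cF$ be the graph closure in $\cE$ of the span of $\kappa(M_0)$. Let $\kappa_1\colon M\to\cE$ be $\kappa$ or one of its iterated derivatives in \eqref{eq:swap}. Then $m\mapsto\alpha(\bz)\kappa_1(m)$ is smooth, and $\alpha(\bz)$ commutes with differentiation in $m$. Hence $\kappa$ is continuous for the graph topology, so that $\kappa(M)\subeq\cF$. Likewise, $(D_x\kappa_1)(m)$ is a graph limit of difference quotients of $\kappa_1$ along any smooth curve with tangent vector $\beta(x)(m)$. By induction, all $\kappa_1$ take values in $\cF$, and thus $\cF=\cE$.
\end{proof}

\subsection{The Integrability Theorem}

\begin{thm}\label{thm:main}
Let $\g=\fh\oplus\fq$ be a locally convex symmetric Lie algebra. Let $G^c$ be a $1$-connected Lie group with Lie algebra $\g^c$ which is regular or locally exponential or, more generally, has the Trotter property. Let $K$ be a smooth positive definite kernel on $M$, compatible with a smooth action $\beta$ of $\g$ that satisfies {\rm(Q)}. Then the following are equivalent.
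\begin{itemize}
\item[\rm(a)] There is a smooth unitary representation $(\pi^c,\cH_K)$ of $G^c$ with
\[ \partial\pi^c(x)=\cL_x\quad\text{for }x\in\fh\qquad\text{and}\qquad\partial\pi^c(iy)=i\cL_y\quad\text{for }y\in\fq . \]
\item[\rm(b)] The operators $\cL_x$, $x\in\fh$, are skew-adjoint, and $e^{\cL_x}\cL_{x'}e^{-\cL_x}=\cL_{e^{\ad x}x'}$ for $x,x'\in\fh$.
\end{itemize}
The representation $\pi^c$ is unique. Both {\rm(a)} and {\rm(b)} follow from the condition
\begin{itemize}
\item[\rm(c)] $[\fq,\fq]$ and $\{x\in\fh:\beta(x)\text{ is complete}\}$ generate a dense subalgebra of $\fh$.
\end{itemize}
If {\rm(c)} holds, then $\partial\pi^c(z)=\cL_z$ for every $z\in\g^c$, and $\cH_K^0$ is a core for all these operators.
\end{thm}

\begin{proof}
Regular groups have the Trotter property by Theorem~\ref{thm:trotter}, and locally exponential groups by \cite[\S3]{NS13}. We use the representation $(\alpha,\cE)$ of Lemma~\ref{lem:ker}.

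Let $y\in\fq$ be as in (Q). For every integral curve $\gamma$ of $\beta(y)$, the curve $v(s)=K_{\gamma(s)}$ solves $v'=D_yv=-i\alpha(iy)v$. By Lemma~\ref{lem:ker}(ii) and Proposition~\ref{prop:curves}(a), $iy$ is integrable for $\oline\cE$.

Let $x\in\fh$ have a complete vector field. For every integral curve $\gamma\colon\R\to M$ of $\beta(x)$, the curve $v(t)=K_{\gamma(-t)}$ solves $v'=\alpha(x)v$. So $x$ is integrable for $\oline\cE$ by Proposition~\ref{prop:curves}(b).

The theorem now follows from Proposition~\ref{prop:dual} and Lemma~\ref{lem:ker}(i).
\end{proof}

\begin{rem}
Assumptions (1)--(3) of the introduction imply the Trotter property, (c) and (Q), respectively. So Theorem~\ref{thm:main} contains \cite[Thm.~5.12]{MNO15}. Condition (b) holds whenever the $\cL_x$, $x\in\fh$, are the generators of a unitary representation of a Lie group with Lie algebra $\fh$ and an exponential function, whether or not that group acts on $M$.
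\end{rem}

\subsection{Examples}

The next three examples show that the conditions in Theorem~\ref{thm:main} cannot simply be omitted.

\begin{ex}
Let $\g$ be finite dimensional. Then (a) holds for all compatible kernels and all actions satisfying (Q) \emph{if and only if} $\fh=[\fq,\fq]$. Sufficiency follows from (c).

Suppose that $\fh\ne[\fq,\fq]$. Let $Q$ be a connected Lie group with Lie algebra $\g/([\fq,\fq]+\fq)\neq0$, and let $\Omega\subeq Q$ be open, non-empty and not dense. Give $C_c^\infty(Q)$ the discrete topology and put
\[ M:=\{(a,\phi)\in Q\times C_c^\infty(Q):\supp(\phi)a\subeq\Omega\} . \]
Let $\g$ act on the first factor by left invariant vector fields. Define $\kappa(a,\phi):=\phi(\cdot\,a^{-1})\in L^2(\Omega)$, for a right Haar measure, and $K(m,n):=\la\kappa(n),\kappa(m)\ra$. This kernel is smooth and compatible, and (Q) holds because $\beta(\fq)=0$. Under the identification $\cH_K\cong L^2(\Omega)$, the $\cL_x$ act on $\cH_K^0=C_c^\infty(\Omega)$ as the left invariant vector fields. If they were all skew-adjoint, they would be restrictions of the generators of the right translations on $L^2(Q)$. Then $L^2(\Omega)$ would be invariant under $Q$, which is false.
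\end{ex}

\begin{ex}
The commutation relation in (b) does not follow from skew-adjointness. Let $\g=\fh=\R^2$ act by the constant vector fields on the double cover $\Omega$ of $\R^2\setminus\{0\}$. In Nelson's example \cite[\S VIII.5]{RS80}, these are essentially skew-adjoint on $C_c^\infty(\Omega)\subeq L^2(\Omega)$, but their one-parameter groups do not commute. The small translates of test functions define a smooth compatible kernel with $\cH_K^0=C_c^\infty(\Omega)$, as in the preceding example.
\end{ex}

\begin{ex}
Let $\g=\fq=\R$ act on $M=C_c^\infty((0,\infty),\C)$ by $\beta(1)v=iv'$, and let $K(v,w):=\la w,v\ra_{L^2}$. Then (b) and (c) hold trivially. But $i\frac{d}{dt}$ has no selfadjoint extension in $L^2(0,\infty)$, so (a) fails. Thus (Q) cannot be dropped.
\end{ex}

\subsection{The L\"uscher--Mack Theorem for arbitrary open semigroups}

Let $G$ be a Lie group with Lie algebra $\g$ and an exponential function, on which $\tau$ integrates to an involutive automorphism. Put $g^\sharp:=\tau(g)^{-1}$, and let $S\subeq G$ be an open subsemigroup with $S^\sharp=S$. A \emph{$*$-representation} of $S$ is a homomorphism $\pi\colon S\to B(\cH)$ with $\pi(s^\sharp)=\pi(s)^*$. It is \emph{non-degenerate} if $\pi(S)\cH$ is total in $\cH$. It is \emph{smooth} if the space $\cH^\infty(\pi)$ of vectors with a smooth orbit map $S\to\cH$ is dense.

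The following observation replaces the assumption $SH=S$.

\begin{lem}\label{lem:range}
For every $*$-representation of $S$, the subspace $\cR_s:=\oline{\pi(s)\cH}$ is a locally constant function of $s\in S$.
\end{lem}

\begin{proof}
Let $a,b\in S$ with $b^\sharp ba^{-1}\in S$. Then $\pi(b)^*\pi(b)=\pi(b^\sharp ba^{-1})\pi(a)$, so $\ker\pi(a)\subeq\ker\pi(b)$. These pairs $(a,b)$ form an open neighborhood of the diagonal in $S\times S$, and so do the reversed pairs. Hence $\ker\pi(s)$ is locally constant, and so is $\cR_s=(\ker\pi(s^\sharp))^\bot$.
\end{proof}

\begin{thm}\label{thm:LM}
Let $G$ and $S$ be as above, and let $G^c$ be $1$-connected with the Trotter property. For every non-degenerate smooth $*$-representation $(\pi,\cH)$ of $S$ there is a unique smooth unitary representation $(\pi^c,\cH)$ of $G^c$ such that, for all $s\in S$,
\begin{itemize}
\item[\rm(i)] $\pi(\exp(x)s)=\pi^c(\exp x)\pi(s)$ if $x\in\fh$ and $\exp([0,1]x)s\subeq S$;
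\item[\rm(ii)] $\pi(\exp(y)s)=e^{-i\partial\pi^c(iy)}\pi(s)$ if $y\in\fq$ and $\exp([0,1]y)s\subeq S$.
\end{itemize}
\end{thm}

\begin{proof}
{\bf Step 1.} Let $M:=S\times\cH^\infty(\pi)$, with the discrete topology on the second factor, and let $\g$ act on $S$ by left invariant vector fields. Then (Q) holds. The smooth map $\kappa(s,v):=\pi(s^\sharp)v$ has total range in $\cH$. It defines the smooth positive definite kernel
\[ K((s,v),(t,w)):=\la\kappa(t,w),\kappa(s,v)\ra=\la\pi(st^\sharp)w,v\ra . \]
This kernel is compatible, because $s\exp(x)t^\sharp=s(t\exp x^\sharp)^\sharp$. We identify $\cH_K$ with $\cH$ so that $K_m=\kappa(m)$. For $x\in\g$ and $v\in\cH^\infty(\pi)$, Lemma~\ref{lem:ker}(iii) shows that the curve
\begin{equation}\label{eq:c}
c(t):=\pi(\exp(tx)s)v\in\cH_K^0\quad\text{satisfies}\quad c'=\cL_xc
\end{equation}
wherever it is defined. We shall verify condition (b) of Theorem~\ref{thm:main}.

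{\bf Step 2.} Fix $s\in S$. By Lemma~\ref{lem:range}, there is a symmetric identity neighborhood $\Omega$ in the fixed point group $G^\tau$ such that $hs\in S$ and $\cR_{hs}=\cR_s$ for $h\in\Omega$. Since $(hs)^\sharp hs=s^\sharp s$, the formula
\[ \rho(h)\pi(s)v:=\pi(hs)v \]
defines a unitary operator $\rho(h)$ on $\cR_s$. If $h,h',hh'\in\Omega$, then
\[ \la\rho(h')\pi(s)v,\rho(h^{-1})\pi(s)w\ra=\la\pi(s^\sharp hh's)v,w\ra=\la\rho(hh')\pi(s)v,\pi(s)w\ra . \]
Thus $\rho(h^{-1})^*\rho(h')=\rho(hh')$. Taking $h'=\1$ gives $\rho(h^{-1})^*=\rho(h)$, and hence $\rho(h)\rho(h')=\rho(hh')$.

{\bf Step 3.} Let $x\in\fh$ and $\cL_xw=\pm w$. By \eqref{eq:c} and Lemma~\ref{lem:ker}(i), $\la c(t),w\ra=e^{\mp t}\la c(0),w\ra$. The projection $w_s$ of $w$ onto $\cR_s$ therefore satisfies $\rho(\exp tx)^*w_s=e^{\mp t}w_s$ for small $t$. As $\rho(\exp tx)$ is unitary, $w_s=0$. The spaces $\cR_s$ are total in $\cH$, so $w=0$. Hence $\cL_x$ is skew-adjoint, and \eqref{eq:c} gives $c(t)=e^{t\cL_x}c(0)$. In particular, $e^{t\cL_x}$ preserves $\cR_s$, and it agrees there with $\rho(\exp tx)$ for small $t$.

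By Step~2, there is an $\eps>0$, depending only on $s$ and $x$, such that
\[ e^{t\cL_x}e^{r\cL_{x'}}e^{-t\cL_x}=e^{r\cL_{e^{t\ad x}x'}}\quad\text{on}\quad\cR_s \]
for $|t|<\eps$, every $x'\in\fh$, and all sufficiently small $r$. Both sides are one-parameter groups in $r$, so the identity holds for all $r$. Since $x'$ is arbitrary, iteration extends it to all $t$. Since $s$ is arbitrary, it holds on $\cH$. This proves (b), and Theorem~\ref{thm:main} provides $\pi^c$.

{\bf Step 4.} On $\cH^\infty(\pi)$, assertion (i) was shown in Step~3, and (ii) follows from \eqref{eq:c} and Theorem~\ref{thm:fro}. Both extend to $\cH$, because the operators $\pi(s)$ are bounded and $e^{\cL_y}$ is closed. Conversely, differentiating (i) and (ii) shows that $\partial\pi^c(z)$ extends $\cL_z|_{\cH_K^0}$ for $z\in\fh\cup i\fq$. These restrictions are essentially skew-adjoint, so $\pi^c$ is unique by Theorem~\ref{thm:main}.
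\end{proof}

\begin{rem}
(a) If $y\in\fq$ and $\exp ty\in S$ for all $t>0$, then (ii) and non-degeneracy give the familiar formula $\pi(\exp y)=e^{-i\partial\pi^c(iy)}$.

(b) If $G$ is finite dimensional, then every non-degenerate strongly continuous $*$-representation of $S$ is smooth, by G\aa rding's argument (cf.\ \cite[\S5]{MNO15}). So every such representation continues analytically to $G^c$, and the additional assumptions in \cite[Thm.~5.18]{MNO15} and \cite{Oe18} are not needed for this conclusion.

(c) The theorem covers many semigroups that are not modeled on Banach spaces. Examples are the semigroups $C^\infty(N,S_0)\subeq C^\infty(N,G_0)$, where $N$ is a compact manifold and $S_0$ is an open involutive subsemigroup of a finite dimensional symmetric Lie group $G_0$.
\end{rem}

\section{Distribution kernels}\label{sec:dist}

Let $M$ be a finite dimensional manifold with a smooth action $\beta$ of $\g$. A positive definite distribution $K$ on $M\times M$ defines a positive semidefinite hermitian form $\la\cdot,\cdot\ra_K$ on $C_c^\infty(M)$ and a Hilbert completion $\cH_K$. The canonical map $\phi\mapsto K_\phi$ into $\cH_K$ is continuous \cite[\S7]{MNO15}. Compatibility with $\beta$ means that
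\[ \la D_x\phi,\psi\ra_K=\la\phi,D_{x^\sharp}\psi\ra_K\quad\text{for}\quad x\in\g . \]
We regard $w\in\cH_K$ as the antilinear distribution $\psi\mapsto\la w,K_\psi\ra$, and we put $(D_xw)(\psi):=-w(D_x\psi)$ for $x\in\g$. As before, $\cL_z$, $z\in\g_\C$, denotes the maximal restriction of $D_z$ to $\cH_K$, and $\cH_K^0$ is the space of all $K_\phi$.

\begin{thm}\label{thm:dist}
Let $G^c$ be as in Theorem~\ref{thm:main}, and let $K$ be a positive definite distribution compatible with $\beta$. Then all assertions of Theorem~\ref{thm:main} hold for $\cH_K$. Condition {\rm(Q)} is automatic.
\end{thm}

\begin{proof}
On $\cE:=\cH_K^0$, the formula $\alpha(z)K_\phi:=K_{D_{\tau z}\phi}$, with $\tau$ extended complex linearly, defines a representation of $\g^c$. It is well defined and skew-symmetric by compatibility. It is continuous, because $\beta$ is smooth and the $D_z$ do not enlarge supports. For $w\in\cH_K$ and $z\in\g^c$ we have $(D_zw)(\psi)=-\la w,\alpha(z)K_\psi\ra$, so $L_z=\cL_z$.

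Let $\Phi^x$ be the local flow of $\beta(x)$. For $y\in\fq$ and $\phi\in C_c^\infty(M)$, the curve $v(s):=K_{\phi\circ\Phi^y_{-s}}$ is defined for small $|s|$. It is $\alpha$-smooth and solves $v'=-i\alpha(iy)v$. If $x\in\fh$ and $\beta(x)$ is complete, then $v(t):=K_{\phi\circ\Phi^x_t}$ is an $\alpha$-smooth solution of $v'=\alpha(x)v$ on $\R$. By Proposition~\ref{prop:curves}, these elements $iy$ and $x$ are integrable for $\oline\cE$. Now apply Proposition~\ref{prop:dual}.
\end{proof}

This contains \cite[Thm.~7.9]{MNO15}. For finite dimensional $\g$ with $\fh=[\fq,\fq]$, the existence of $\pi^c$ is due to Oeh \cite[Thm.~2.4]{Oe18}. For $x\in\fh$ he obtains the inclusion $\partial\pi^c(x)\subeq\cL_x$, which we now see to be an equality.

\appendix

\section{Regular Lie groups have the Trotter property}\label{app:trotter}

A Lie group $G$ with Lie algebra $\g$ is \emph{regular} if every $\xi\in C^\infty([0,1],\g)$ equals $\delta g$ for a path $g$ with $g(0)=\1$, and the map $\evol\colon\xi\mapsto g(1)$ is smooth. Restricting $\evol$ to constant curves gives an exponential function.

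The Trotter property was proved by Gl\"ockner \cite{Gl16} under a measurable regularity assumption, and by Hanusch \cite{Ha20,Ha18} when $\evol$ is continuous, or continuous along suitable sequences, for the $C^0$-topology. Their results also cover $C^1$-curves. For smooth curves we show that regularity alone suffices. The approximation in Step~2 below is the modified equation of backward error analysis \cite[Ch.~IX]{HLW06}.

\begin{thm}\label{thm:trotter}
Let $G$ be a regular Lie group, and let $c\colon\R\to G$ be smooth with $c(0)=\1$ and $c'(0)=z$. Then $c(t/n)^n\to\exp tz$ locally uniformly in $t$. In particular, $G$ has the Trotter property.
\end{thm}

\begin{proof}
After rescaling $c$, possibly by a negative factor, it suffices to treat $t\in[0,1]$. Let $\psi\colon V\to\g$ be a chart with convex image, $\psi(\1)=0$ and $T_\1\psi=\id$. Fix an identity neighborhood $W$. By continuity of $\evol$, there are $m\ge0$ and a continuous seminorm $p$ such that $\evol(\xi)\in W$ whenever $p(\xi^{(j)}(t))\le1$ for all $t$ and all $j\le m$. Put $N:=m+2$.

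{\bf Step 1.} Let $B\subeq\g$ be compact. We claim that, for all sufficiently small $h>0$,
\begin{equation}\label{eq:small}
\psi^{-1}(h^Nb_1)\cdots\psi^{-1}(h^Nb_n)\in W\quad\text{for}\quad n\le1/h,\quad b_1,\dots,b_n\in B .
\end{equation}
Choose a smooth function $\sigma\colon[0,1]\to[0,1]$ that equals $0$ near $0$ and $1$ near $1$. For $b\in\psi(V)$, let $\eta_b$ be the logarithmic derivative of the path $\psi^{-1}(\sigma(t)b)$. The map $(b,t)\mapsto\eta_b(t)$ is smooth and vanishes for $b=0$. By compactness, there is a constant $C$ with $p(\eta_{\eps b}^{(j)}(t))\le C\eps$ for $j\le m$, $b\in B$, $t\in[0,1]$ and small $\eps>0$. Define
\[ \xi(t):=n\,\eta_{h^Nb_k}(nt-k+1)\quad\text{for}\quad\frac{k-1}{n}\le t\le\frac kn,\quad1\le k\le n . \]
This curve is smooth, and $\evol(\xi)$ is the product in \eqref{eq:small}. For $j\le m$ we have $p(\xi^{(j)}(t))\le Cn^{m+1}h^N\le Ch$. This proves the claim.

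{\bf Step 2.} There is a polynomial $\zeta\colon\R\to\g$ with $\zeta(0)=z$ such that all derivatives of order less than $N$ of
\[ h\mapsto\psi(c(h))-\psi(\exp(h\zeta(h))) \]
vanish at $0$. To find it, start with $\zeta=z$. If the first non-zero Taylor term of the difference is $h^jw$ with $2\le j<N$, replace $\zeta(h)$ by $\zeta(h)+h^{j-1}w$. Since $T_0(\psi\circ\exp)=\id$, this removes that term and leaves the lower ones unchanged.

{\bf Step 3.} Put
\[ e(r,h):=\exp(r\zeta(h))\,c(h)\exp(-h\zeta(h))\,\exp(-r\zeta(h)) . \]
By Step~2, the derivatives of $\psi(e(r,h))$ in $h$ of order less than $N$ vanish at $h=0$. Taylor's formula gives $\psi(e(r,h))=h^Nb(r,h)$, where $b$ is continuous on $[0,1]\times[0,h_0]$ for some $h_0>0$. Let $B$ be its compact image. For $h=t/n$ with $0<t\le1$, the following product telescopes:
\[ e(0,h)\,e(h,h)\cdots e((n-1)h,h)=c(t/n)^n\exp(-t\zeta(t/n)) . \]
By \eqref{eq:small}, it lies in $W$ for all large $n$, uniformly in $t$. Moreover, $\exp(t\zeta(t/n))\to\exp tz$ uniformly on $[0,1]$. Hence $c(t/n)^n\in WW\exp(tz)$ for all $t\in[0,1]$ and all large $n$. As $W$ was arbitrary, the theorem follows.
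\end{proof}

\end{document}
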